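\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb C}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The possible Dirichlet-to-Neumann maps of a dissipative medium and the exact realization of boundary measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum variational principles for time-harmonic waves, such as those of Milton and Willis, constrain the Dirichlet-to-Neumann map of a dissipative body. Here we determine, for scalar waves in every dimension $d\ge2$, all the constraints that hold regardless of the moduli. An operator is a limit in operator norm of Dirichlet-to-Neumann maps of isotropic dissipative media if and only if it is reciprocal, passive and quasi-local. The last condition is expressed through polarization fields in a comparison body. For finitely many measurements no limit is needed: we give necessary and sufficient conditions for them to be produced exactly, and finitely many isotropic phases then suffice.
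\end{abstract}

\section{Introduction}

The relation between the moduli of a body and its response at the boundary has been studied intensively since Calder\'on (1980) [see Uhlmann (2009) and references therein]. For a dissipative body at a fixed frequency this response obeys minimum principles. They were found in the quasistatic limit by Cherkaev and Gibiansky (1994) and extended to waves by Milton, Seppecher and Bouchitt\'e (2009). Milton and Willis (2010) adapted them to the usual boundary conditions, observed that each trial field bounds the Dirichlet-to-Neumann map, and proposed using such bounds in tomography. Behind these bounds lies a problem of characterization. Which operators can be the response of a dissipative body, and which sets of measurements can such a body produce?

Much is known for discrete systems. Circular planar resistor networks were characterized by Colin de Verdi\`ere, Gitler and Vertigan (1996) and by Curtis, Ingerman and Morrow (1998). Milton and Seppecher (2008) proved that every reciprocal and passive matrix is the response of a network of resistors, capacitors and inductors, even in the plane. For real moduli in three dimensions, Camar-Eddine and Seppecher (2002, 2003) found all Mosco limits of conduction and elastic energies. [Convergence of energies does not in general give convergence of the boundary maps in operator norm, the norm in which errors of measurement are usually assessed: see Faraco, Kurylev and Ruiz (2014).] For real smooth planar media there are the sign conditions of Ingerman and Morrow (1998) and the characterization of Sharafutdinov (2011). Exact statements for rough media are scarce. The closest one we know is in a preprint of OpenAI (2026). There a real anisotropic conductivity in three dimensions is replaced by a scalar one with exactly the same response to two given inputs, as a step towards nonuniqueness in Calder\'on's problem.

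Here we characterize the closure in operator norm of the set of Dirichlet-to-Neumann maps of isotropic dissipative media, for scalar waves in any bounded Lipschitz domain. Reciprocity and passivity are not enough. There is one further condition, which we call quasi-locality. We also characterize exactly the possible results of any finite number of measurements. Both results rest on an exact realization theorem in a cube. Most of the cube is filled with a circuit that has nearly the required response. The error is handed to a thin layer of small cubes, in each of which the original problem reappears with universal constants. Repeating the step removes the error without increasing the contrast.

Several ingredients are borrowed. Filling space by repeated replacement goes back to the sphere assemblage of Hashin and Shtrikman (1962) and is the basis of convex integration [see Astala, Faraco and Sz\'ekelyhidi (2008)]. The circuits, including the device that lets wires cross in the plane, are those of Milton and Seppecher (2008). Quasi-local operators and their approximation by operators of finite range come from coarse geometry (\v Spakula and Tikuisis 2019), and one positivity argument is adapted from Dritschel (2004).

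We remark on the limits of the results. For the full map we describe the closure of the range, and a dense set of operators that are attained exactly, but not the range itself. The phases we use can have high contrast and reactances of both signs, and we give no estimate of their number. Vector elastodynamics and the three-dimensional Maxwell equations are not treated.

\section{Preliminaries for scalar waves}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and consider
\begin{equation}\label{eq}
\Div(\gamma\nabla u)=qu\quad\text{in }\Omega .
\end{equation}
A \emph{medium} is a pair of bounded measurable complex scalar functions with $\operatorname{ess\,inf}\RE\gamma>0$ and $\RE q\ge0$. It is \emph{quasistatic} if $q=0$. In acoustics $u$ is the pressure, $\gamma=r/(i\omega)$ and $q=i\omega k$, where $r$ is the inverse density and $k$ the compressibility. The signs then express dissipation, as in Milton and Willis (2010). Antiplane shear, two-dimensional electromagnetism and conduction with complex conductivity have the same form.

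All pairings and dot products are bilinear, and traces are left implicit. The Dirichlet-to-Neumann map $\Lambda_{\gamma,q}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is given by
\[
\pair{\Lambda_{\gamma,q}f}{v}=\int_\Omega(\gamma\nabla u\cdot\nabla v+quv)\,dx,\qquad v\in H^1(\Omega),
\]
where $u$ solves \eqref{eq} with trace $f$. A bounded operator $\Lambda$ between these spaces is \emph{reciprocal} if $\pair{\Lambda f}{g}=\pair{\Lambda g}{f}$, and \emph{passive} if $\RE\pair{\Lambda f}{\bar f}\ge0$.

To state the third condition, introduce a homogeneous comparison body occupying $\Omega$. A polarization $\tau\in L^2(\Omega;\C^d)$ produces in it the potential $G\tau\in H^1(\Omega)$, of mean zero, defined by $\int\nabla(G\tau)\cdot\nabla v=\int\tau\cdot\nabla v$ for all $v\in H^1(\Omega)$. Define the operator $T_\Lambda$ on $L^2(\Omega;\C^d)$ by
\begin{equation}
\int_\Omega T_\Lambda\tau\cdot\tau'\,dx=\pair{\Lambda G\tau}{G\tau'}.
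\end{equation}
Let $\delta(x)=\dist(x,\partial\Omega)$. A real, locally Lipschitz function $\theta$ is \emph{$\eta$-slow} if $|\theta|\le1$ and $\delta|\nabla\theta|\le\eta$. A bounded operator $T$ on $L^2(\Omega;\C^d)$ is \emph{quasi-local} if
\begin{equation}
\sup\{\|\theta T-T\theta\|:\ \theta\text{ is $\eta$-slow}\}\to0\quad\text{as }\eta\to0 .
\end{equation}
We call $\Lambda$ quasi-local if $T_\Lambda$ is. In words, two polarizations should interact weakly through $\Lambda$ if they lie at very different depths, or if their separation greatly exceeds their depths.

\begin{theorem}\label{main}
A bounded operator $\Lambda:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is a limit in operator norm of maps $\Lambda_{\gamma,q}$ if and only if it is reciprocal, passive and quasi-local. It is such a limit of maps of quasistatic media if and only if, in addition, $\Lambda1=0$. Each approximating medium can be taken to have finitely many phases.
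\end{theorem}

The third condition does not follow from the other two. On a ball let $(\mathcal Rf)(x)=f(-x)$. Then $\Lambda_{1,0}(1+\frac12\mathcal R)$ is reciprocal and passive, and its block between two small antipodal caps is not compact. For every medium that block is compact, by Caccioppoli's inequality, so this operator is not a norm limit.

For the second result, let $W^{-1/p,p}(\partial\Omega)$ be the dual of the space of traces of $W^{1,p'}(\Omega)$.

\begin{theorem}\label{finite}
Let $f_1,\dots,f_N\in W^{1-1/p_0,p_0}(\partial\Omega)$, with $p_0>2$, be linearly independent modulo constants, and let $g_1,\dots,g_N\in H^{-1/2}(\partial\Omega)$. There is a medium with $\Lambda_{\gamma,q}f_i=g_i$ for all $i$ if and only if
\begin{enumerate}
\item[(i)] the $g_i$ belong to $W^{-1/p,p}(\partial\Omega)$ for some $p>2$;
\item[(ii)] $\pair{g_i}{f_j}=\pair{g_j}{f_i}$ for all $i,j$;
\item[(iii)] $\RE\sum_{i,j}\bar\xi_i\xi_j\pair{g_j}{\bar f_i}>0$ for all nonzero $\xi\in\C^N$.
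\end{enumerate}
The medium can be taken to have finitely many phases. It can be taken quasistatic if and only if, in addition, $\pair{g_i}{1}=0$ for all $i$.
\end{theorem}

We fix a decomposition of $\Omega$ into dyadic Whitney cubes $C$, with centres $x_C$ and sides $h_C$ comparable to $\delta(x_C)$. Two cubes are \emph{adjacent} if they share a face of the smaller one, and $D(C,C')$ is the distance in the resulting graph. This graph is connected and has bounded degree. Because $\Omega$ is Lipschitz,
\begin{equation}\label{whit}
D(C,C')\le c\log\Bigl(2+\frac{|x_C-x_{C'}|}{\min(h_C,h_{C'})}\Bigr),\qquad \sum_C h_C^{-1/2}|C|<\infty .
\end{equation}
We also use Hardy's inequality, $\|u/\delta\|_2\le c\|\nabla u\|_2$ for $u\in H^1_0(\Omega)$.

\section{Necessary conditions on the response}

Reciprocity and passivity of $\Lambda_{\gamma,q}$ are immediate. All three conditions pass to norm limits, so it remains to check that $\Lambda_{\gamma,q}$ is quasi-local.

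The quasi-local operators form a norm-closed algebra that contains all multiplication operators. It contains the inverses of its invertible elements, since $[\theta,T^{-1}]=-T^{-1}[\theta,T]T^{-1}$. It also contains the compact operators. Indeed an $\eta$-slow function oscillates by $O(\eta)$ on each compact subset of $\Omega$. Hence, for fixed $x_0$,
\begin{equation}\label{slowc}
\|(\theta-\theta(x_0))\tau\|_2\to0\quad\text{as }\eta\to0,
\end{equation}
uniformly in $\theta$ and for $\tau$ in compact subsets of $L^2$.

Let $\Pi=\nabla G$ and $\Pi_0$ be the orthogonal projections onto $\nabla H^1(\Omega)$ and $\nabla H^1_0(\Omega)$. We assert that both are quasi-local. For an orthogonal projection $E$ it suffices, by taking adjoints, to show that $\|(1-E)\theta E\|\to0$. For $E=\Pi_0$ this follows from $\theta\nabla u=\nabla(\theta u)-u\nabla\theta$ and Hardy's inequality.

The range of $E=1-\Pi$ consists of the divergence-free fields with zero normal trace. By Costabel and McIntosh (2010) every such field can be written $J=\Div\Psi+J_0$. Here $\Psi$ is an antisymmetric matrix with entries in $H^1_0(\Omega)$, the field $J_0$ lies in a fixed finite-dimensional subspace of the range, and both are bounded in norm by $c\|J\|_2$. Then
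\[
\theta J-\Div(\theta\Psi)-\theta(x_0)J_0=-\Psi\nabla\theta+(\theta-\theta(x_0))J_0 ,
\]
which is $o(1)\|J\|_2$ by Hardy's inequality and \eqref{slowc}. This proves the assertion.

Put $R=\Pi_0(\Pi_0\gamma\Pi_0+1-\Pi_0)^{-1}\Pi_0$, where the inverse exists by coercivity. The quasistatic solution with trace $G\tau$ has gradient $(1-R\gamma)\Pi\tau$. Thus for $\Lambda=\Lambda_{\gamma,0}$,
\begin{equation}
T_\Lambda=\Pi(\gamma-\gamma R\gamma)\Pi ,
\end{equation}
which is quasi-local. Finally $\pair{(\Lambda_{\gamma,q}-\Lambda_{\gamma,0})f}{g}=\int quv$, where $u$ and $v$ are the solutions in the two media with traces $f$ and $g$. So the difference is compact, and the necessity in Theorem~\ref{main} follows.

The argument applies unchanged to symmetric matrix-valued $\gamma$. Theorem~\ref{main} therefore implies that the response of any anisotropic dissipative body is a norm limit of responses of isotropic ones.

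\section{Transfer of power between adjacent cubes}

A \emph{field} on a domain $U$ is a pair $F=(u,J)\in H^1\times L^2$ with $\Div J=0$. No constitutive law is assumed. We write $|F|^2=|\nabla u|^2+|J|^2$. A \emph{family} is a linear map $\xi\mapsto F_\xi$ from a complex vector space to fields. Its \emph{rank} on $U$ is the dimension of the space of pairs $(\nabla u_\xi,J_\xi)$ on $U$. Two families are \emph{equivalent} on $U$ if they have the same traces $u_\xi$ and the same normal traces of $J_\xi$ on $\partial U$. On a subdomain, a family can always be replaced by an equivalent one.

The \emph{balance} of $U$ is the pair consisting of the antisymmetric form and the Hermitian form
\begin{equation}
A_U(\xi,\zeta)=\tfrac12\int_U(\nabla u_\xi\cdot J_\zeta-\nabla u_\zeta\cdot J_\xi)\,dx,\qquad
P_U(\xi)=\RE\int_U\nabla\bar u_\xi\cdot J_\xi\,dx .
\end{equation}
It is additive in $U$ and is the same for equivalent families. If $J=\gamma\nabla u$ then $A_U=0$ and $P_U$ is the dissipated power. We say that a Hermitian seminorm $n$ \emph{controls} $(A,P)$ if $|A(\xi,\zeta)|\le n(\xi)n(\zeta)$ and $|P(\xi)|\le n(\xi)^2$.

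Fix $p>2$. For a cube $C$ put
\begin{equation}
\|F\|_C^2=|C|^{1-2/p}\|F\|_{L^p(C)}^2\ \ge\ \int_C|F|^2\,dx .
\end{equation}
A family is \emph{$(N,K)$-regular} on $C$ if it has rank at most $N$ there and
\begin{equation}\label{reg}
A_C=0,\qquad \|F_\xi\|_C^2\le KP_C(\xi)\quad\text{for all }\xi .
\end{equation}
This notion is invariant under dilations. The following device moves any balance from a cube to its neighbour.

\begin{lemma}\label{port}
Let $C$ and $C'$ be cubes with a common piece of face, and let $B\subset\overline{C\cup C'}$ be a cube of side $2r$ bisected by that face. Let $F$ be a family of rank at most $N$ on $B$, and let a seminorm $n$ of rank at most $N$ control $(A,P)$. There is a smooth family $H$, compactly supported in $B$, such that
\[
|H_\xi|\le c(d,N)\,r^{-d/2}n(\xi),
\]
and such that adding $H$ to $F$ adds $(A,P)$ to the balance of $C$ and subtracts it from that of $C'$. For fixed $F$ and $n$, $H$ depends continuously on $(A,P)$.
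\end{lemma}

We call $H$ a \emph{port}.

\begin{proof}
By scaling take $B=(-1,1)^d$, with $C$ on the side $x_d<0$. Fix a real $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$. For real $\phi\in C_c^\infty((-1,1)^{d-1})$ put
\[
w_\phi=\beta(x_d)\,\partial_1\phi,\qquad W_\phi=\beta(x_d)\,\partial_1\phi\;e_d-\beta'(x_d)\,\phi\;e_1 .
\]
Then $\Div W_\phi=0$ and $\int_C\nabla w_\phi\cdot W_\psi=\int\partial_1\phi\,\partial_1\psi$. The right side is an inner product.

Restrict $\phi$ to a fixed space of dimension $6N$. The requirements
\[
\int_C\nabla w_\phi\cdot J_\xi=\int_C\nabla u_\xi\cdot W_\phi=0\quad\text{for all }\xi
\]
are at most $4N$ real linear conditions. So they hold for $2N$ orthonormal profiles, which give functions $w_a$ and $W_a$ bounded in $C^1$ in terms of $d$ and $N$.

Map the parameter linearly to $\C^N$ so that $n(\xi)=|\xi|$, and represent $A$ and $P$ by matrices of norm at most one. With $X=(A+P)/2$ and $Y=(A-P)/2$, let $H_\xi=(w_\xi,W_\xi)$, where
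\[
w_\xi=\sum_{a=1}^N\xi_a(w_a+iw_{N+a}),\qquad
W_\xi=\sum_{a=1}^N\bigl[(X\xi)_aW_a-i(Y\xi)_aW_{N+a}\bigr].
\]
All cross terms with $F$ vanish on $C$, including the conjugated ones, since $w_a$ and $W_a$ are real. Moreover
\[
\int_C\nabla w_\xi\cdot W_\zeta=\xi\cdot(X+Y)\zeta,\qquad \int_C\nabla\bar w_\xi\cdot W_\zeta=\bar\xi\cdot(X-Y)\zeta .
\]
So $C$ gains $(A,P)$. The balance of $B$ is unchanged, so $C'$ loses $(A,P)$.
\end{proof}

Ports can supply power to a whole forest of cubes. Let $\mathcal C$ be a collection of cubes, each with a \emph{parent}: a neighbouring cube, not necessarily in $\mathcal C$, which is nearer to a root. Assume that each member has a bounded number of children, and that the pieces of face it shares with its parent and children are comparable to its own faces. Write $C'\preceq C$ if $C'$ is $C$ or a descendant of $C$.

\begin{lemma}\label{tree}
Let $F$ be a family indexed by $\C^N$. Let $\mu_C>0$ satisfy $\mu_C\ge\sum_i\|F_{e_i}\|_C^2$, let $1<\lambda\le2$, and suppose that
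\[
t_C=\sum_{C'\preceq C}\lambda^{1+j(C,C')}\mu_{C'}
\]
is finite, where $j(C,C')$ counts generations. By adding one port between each $C\in\mathcal C$ and its parent we can arrange that
\begin{equation}\label{treeb}
A_C=0,\qquad (1-1/\lambda)t_C|\xi|^2\le P_C(\xi)\le2t_C|\xi|^2,\qquad \|F_\xi\|_C^2\le c_0t_C|\xi|^2
\end{equation}
for all $C\in\mathcal C$. Here $c_0$ depends only on $d$, $N$ and the geometric constants above.
\end{lemma}

\begin{proof}
Into $C$ transfer the pair $\bigl(-\sum_{C'\preceq C}A_{C'},\ t_C|\xi|^2\bigr)$, computed from the original family. It is controlled by $t_C^{1/2}|\xi|$. The antisymmetric forms then cancel in every $C$. The bounds follow from the identity $t_C=\lambda(\mu_C+\sum t_{C'})$, where the sum is over the children of $C$, and from Lemma~\ref{port}.
\end{proof}

\section{Exact realization in a cube}

Let $\Gamma_\infty$ be the countable set of complex numbers with rational real and imaginary parts and positive real part. The aim of this section is the following result.

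\begin{proposition}\label{cube}
For each $N$, $K$ and $p>2$ there is a finite set $\Gamma\subset\Gamma_\infty$ with this property. Every $(N,K)$-regular family on a cube $Q$ is equivalent to a family satisfying $J_\xi=\gamma\nabla u_\xi$ for one measurable function $\gamma:Q\to\Gamma$.
\end{proposition}

The new family then satisfies
\begin{equation}\label{energy}
\int_Q|F_\xi|^2\,dx\le c(\Gamma)P_Q(\xi).
\end{equation}

We start from an approximate statement, which is proved in the appendix. Let a family indexed by $\C^N$ be smooth near the boundary of a cube $Q$, with $A_Q=0$ and $P_Q$ positive definite. Then for every $\kappa>0$ there are an equivalent family $(\hat u,\hat J)$ and a function $\gamma$ with finitely many values in $\Gamma_\infty$ such that
\begin{equation}\label{cost}
\sum_{i=1}^N\int_Q\frac{|\hat J_i-\gamma\nabla\hat u_i|^2}{\RE\gamma}\,dx<\kappa .
\end{equation}
This integral controls the distance to a true solution, as in the minimum principles cited in the introduction. If $(\hat u,\hat J)$ is a field on any domain, and $\Div(\gamma\nabla v)=0$ with $v=\hat u$ on the boundary, then testing with $\overline{v-\hat u}$ gives
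\begin{equation}\label{minp}
\int\RE\gamma\,|\nabla(v-\hat u)|^2\,dx\le\int\frac{|\hat J-\gamma\nabla\hat u|^2}{\RE\gamma}\,dx .
\end{equation}

We also need to join two fields. Let $Q'\Subset Q$ be concentric cubes. The layer $Z=Q\setminus\overline{Q'}$ is a connected Lipschitz domain. It therefore has a bounded right inverse $\mathcal B$ of the divergence, from functions of mean zero in $L^p(Z)$ to $W^{1,p}_0(Z)$ (Bogovskii 1979). Let $\chi\in C_c^\infty(Q)$, with $0\le\chi\le1$, equal one near $\overline{Q'}$. If $F^0$ is a field on $Q$ and $F^1$ is a field near the support of $\chi$, put
\begin{equation}\label{join}
u=u^0+\chi(u^1-u^0),\qquad J=J^0+\chi(J^1-J^0)-\mathcal B\bigl(\nabla\chi\cdot(J^1-J^0)\bigr).
\end{equation}
The argument of $\mathcal B$ has mean zero, being the divergence of $\chi(J^1-J^0)$. The resulting field equals $F^1$ in $Q'$ and is equivalent to $F^0$ on $Q$.

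\begin{lemma}\label{fill}
Let $F$ be a family on $Q$, indexed by $\C^N$ and with $|F_\xi|\in L^p$. Suppose that $A_{Q'}=0$ and $P_{Q'}$ is positive definite. For each $\epsilon>0$ there are a family $F^*$ on $Q$ and a function $\gamma$ with finitely many values in $\Gamma_\infty$ such that $J^*=\gamma\nabla u^*$ in $Q'$ and
\[
\|u^*_\xi-u_\xi\|_{W^{1,p}(Z)}+\|J^*_\xi-J_\xi\|_{L^p(Z)}\le\epsilon|\xi| .
\]
\end{lemma}

\begin{proof}
First we make the fields harmonic near $\partial Q'$. Fix a small $\epsilon'>0$. For each antisymmetric matrix $A$ with $|A|\le\epsilon'$, let $F^A$ be $F$ plus a port which transfers $(A,0)$ into $Q'$, with $n(\xi)^2=\epsilon'|\xi|^2$. Then $F^A-F=O(\sqrt{\epsilon'})$.

For small $s>0$, let $e$ equal $J^A-\nabla u^A$ within distance $2s$ of $\partial Q'$ in the maximum norm, and zero elsewhere. Solve $\Delta w=\Div e$ in $\mathbb R^d$, with $\|\nabla w\|_p\le c\|e\|_p$ and with $w$ of mean zero on $Q$. The family
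\[
F^{A,s}=(u^A+w,\ J^A-e+\nabla w)
\]
satisfies $J=\nabla u$ in that collar, and so is smooth there. As $s\to0$ it tends to $F^A$ in $W^{1,p}\times L^p$, uniformly in $A$.

Let $Q_-\subset Q'\subset Q_+$ be the concentric cubes whose faces are at distance $s$ from those of $Q'$. The continuous map $A\mapsto A_{Q_-}(F^{A,s})$ tends uniformly to the identity on the ball $|A|\le\epsilon'$. By Brouwer's theorem it has a zero when $s$ is small. Fix such $s$ and $A$, and call the resulting family $\tilde F$. It is close to $F$, and on $Q_-$ it has $A_{Q_-}=0$ and $P_{Q_-}$ positive definite.

Now apply \eqref{cost} in $Q_-$, and set $\gamma=1$ and $\hat F=\tilde F$ in the shell $Q_+\setminus\overline{Q_-}$. Let $v$ solve $\Div(\gamma\nabla v)=0$ in $Q_+$ with $v=\tilde u$ on $\partial Q_+$. In the shell $v-\tilde u$ is harmonic, vanishes on $\partial Q_+$, and has energy $O(\kappa)$ by \eqref{minp}. It is therefore $O(\sqrt\kappa)$ in $C^1$ on compact subsets of the shell. Join $F^0=\tilde F$ to $F^1=(v,\gamma\nabla v)$ by \eqref{join}, with $\chi$ supported in $Q_+$. Since $\kappa$ is chosen last, the result is as close to $\tilde F$ in $Z$ as we wish.
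\end{proof}

The next lemma is the step to be repeated. It is essential that $K_0$ does not depend on $K$.

\begin{lemma}\label{step}
For each $N$ there is a constant $K_0$ with the following property. For each $K$ there is a finite set $\Gamma\subset\Gamma_\infty$ such that any $(N,K)$-regular family on a cube $Q$ is equivalent to a family for which
\begin{enumerate}
\item[(a)] $J=\gamma\nabla u$ in a concentric cube $Q'$ with $|Q'|\ge|Q|/2$, where $\gamma$ takes values in $\Gamma$;
\item[(b)] $Q\setminus Q'$ is a finite union of cubes $C$, on each of which the family is $(N,K_0)$-regular;
\item[(c)] $\sum_CP_C\le\frac12P_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Q$ to be the unit cube. Factor out the parameters for which $|F_\xi|=0$ on $Q$. Treating each rank separately, we may assume that $\xi\in\C^N$ and $P_Q(\xi)=|\xi|^2$. Let $\Gamma_j$ consist of the first $j$ elements of $\Gamma_\infty$. Suppose, for a contradiction, that for each $j$ there is an $(N,K)$-regular family $F^j$ for which $\Gamma_j$ fails. The value of $K_0$ is specified below.

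Divide $Q$ into $m^d$ equal cubes. Let $\mathcal C$ be those touching $\partial Q$, and let $Q'$ be the cube formed by the rest. Each member of $\mathcal C$ reaches $Q'$ in at most $d$ steps across faces, which makes $\mathcal C$ a forest rooted at $Q'$. Pass to a subsequence along which the following limits exist, and put
\[
\mu_C=|C|+\lim_j\sum_i\|F^j_{e_i}\|_C^2 .
\]
By H\"older's inequality, $\sum\mu_C\le(NK+1)(2d/m)^{1-2/p}$ when $m\ge2d$. With $\lambda=2$ we have $\sum t_C\le2^{d+1}\sum\mu_C$. So $m\ge4d$ can be fixed in advance, in terms of $N$, $K$, $p$ and $d$, to give $\sum t_C\le1/8$.

Apply Lemma~\ref{tree} to $F^j$ for large $j$, keeping the name $F^j$. Now \eqref{treeb} holds on each $C$, with $c_0=c_0(d,N)$. By additivity, $A_{Q'}=0$ and $P_{Q'}\ge\frac34|\xi|^2$.

Normalize the potentials to have mean zero. Along a further subsequence $F^j$ converges weakly in $W^{1,p}\times L^p$ to a family $F$. Balances are continuous under such convergence. Indeed, by the div--curl lemma the products converge as distributions, and they are bounded in $L^{p/2}$ with $p/2>1$. So $F$ satisfies the same relations as the $F^j$.

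Let $F^*$ and $\gamma$ be given by Lemma~\ref{fill} for $F$ and a small $\epsilon$. Join $F^0=F^j$ to $F^1=F^*$ by \eqref{join}, with $\chi$ independent of $j$ and $\epsilon$, and call the result $\tilde F^j$. We have $u^j\to u$ strongly in $L^p$, and $\mathcal B$ is compact as a map into $L^p$. Hence in $L^p(Z)$
\[
(\nabla\tilde u^j,\tilde J^j)=(1-\chi)(\nabla u^j,J^j)+\chi(\nabla u,J)+O(\epsilon)+o(1)\qquad(j\to\infty).
\]
Also $\tilde F^j$ converges weakly in $Z$ to a family within $O(\epsilon)$ of $F$. So for small $\epsilon$ and large $j$ we have $\|\tilde F^j_\xi\|_C^2\le9c_0t_C|\xi|^2$, and the balance of each $C$ is within $O(\epsilon)$ of its value for $F$.

The forms $A_C$ of $\tilde F^j$ are now $O(\epsilon)$. Their sum is exactly $A_Q-A_{Q'}=0$, because the constitutive law holds in $Q'$. Since $d\ge2$, the cubes of $\mathcal C$ are connected to one another across faces. Ports of size $O(\sqrt\epsilon)$ along a spanning tree of $\mathcal C$ therefore cancel every $A_C$, without altering the family in $Q'$. For small $\epsilon$ we obtain
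\[
A_C=0,\qquad \tfrac14t_C|\xi|^2\le P_C(\xi)\le3t_C|\xi|^2,\qquad \|\tilde F^j_\xi\|_C^2\le16c_0t_C|\xi|^2 .
\]
Thus (a), (b) and (c) hold with $K_0=64c_0$. The function $\gamma$ does not depend on $j$, so its values lie in $\Gamma_j$ for large $j$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cube}]
Let $\Gamma$ be given by Lemma~\ref{step} for the constant $\max(K,K_0)$. Apply the lemma to $Q$, then to each remaining cube, and so on. After $k$ steps the remaining cubes have total volume at most $2^{-k}|Q|$ and total power at most $2^{-k}P_Q$.

The next step changes the family only in those cubes. By \eqref{reg}, and by \eqref{energy} in the newly filled cubes, the square of the $L^2$ norm of the change is at most $c\,2^{-k}P_Q(\xi)$. So the families converge in $H^1\times L^2$. The limit is equivalent to the original family and satisfies the constitutive law almost everywhere.
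\end{proof}

\section{Exact realization of finitely many measurements}

We now prove Theorem~\ref{finite}. Conditions (ii) and (iii) are clearly necessary, as is $\pair{g_i}{1}=0$ in the quasistatic case. Condition (i) follows from the estimate of Meyers (1963), in its form for systems on Lipschitz domains (Haller-Dintelmann et al.\ 2016). It states that a solution with trace in $W^{1-1/p_0,p_0}$, $p_0>2$, lies in $W^{1,p}(\Omega)$ for some $p>2$.

For the converse take $2<p\le p_0$ as in (i), and suppose first that $\pair{g_i}{1}=0$. Extend $f_i$ to $u_i\in W^{1,p}(\Omega)$. By the Hahn--Banach theorem there are fields $J_i\in L^p$ with $\int J_i\cdot\nabla v=\pair{g_i}{v}$ for all $v\in H^1(\Omega)$. This gives a family with $A_\Omega=0$ and $P_\Omega$ positive definite.

Choose a root among the Whitney cubes and a spanning tree of shortest paths. Let $D(C)$ be the distance from $C$ to the root, and put $\mu_C=|C|+\sum_i\|F_i\|_C^2$. By \eqref{whit} we can choose $\lambda>1$ so near to one that $\lambda^{D(C)p/(p-2)}\le ch_C^{-1/2}$. H\"older's inequality then gives $\sum\lambda^{D(C)}\mu_C<\infty$, and hence $\sum t_C<\infty$.

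Apply Lemma~\ref{tree} to the cubes with $D(C)\ge m$. The ports are summable in $H^1_0\times L^2$, so the boundary data are unchanged. The family becomes regular on all those cubes, with one constant. The remaining cubes form a finite tree. Their total balance is $(0,P)$, where $P\to P_\Omega$ as $m\to\infty$. Fix $m$ so that $P$ is positive definite, and use ports along this finite tree to give each of its cubes an equal share of $(0,P)$.

The family is now $(N,K)$-regular on every Whitney cube, for a single $K$. Apply Proposition~\ref{cube} in each cube. By \eqref{energy} the changes are again summable. We obtain a function $\gamma$ with finitely many values and with $\Lambda_{\gamma,0}f_i=g_i$.

In the general case, take a ball $B\Subset\Omega$ and set $\gamma=q=R>0$ in it. Let $w$ solve $\Delta w=w$ in $B$ with $w=1$ on $\partial B$, and let $k_0>0$ be its total outward flux. Put $m_i=\pair{g_i}{1}/(Rk_0)$. On $\Omega\setminus\overline B$ prescribe the data $(f_i,g_i)$ on $\partial\Omega$, and on $\partial B$ the data that match the solution $m_iw$. The total fluxes now vanish. The matrix in (ii) changes by the symmetric matrix $-Rk_0m_im_j$, and the form in (iii) changes by $O(1/R)$. For large $R$ the quasistatic case applies in $\Omega\setminus\overline B$. This completes the proof of Theorem~\ref{finite}.

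\section{Exact realization of nonlocal networks}

To treat the full map we pass through a nonlocal medium, discretized on the Whitney cubes.

Choose a smooth partition of unity $(\varphi_C)$ with $|\nabla\varphi_C|\le c/h_C$. Let $\varphi_C$ be supported in the cubes touching $C$, and equal to one on a concentric cube of side comparable to $h_C$. Let $\varrho_C$ be a smooth probability density in that concentric cube, obtained from a fixed one by translation and scaling. Put
\[
Iv=\sum_C\Bigl(\int\varrho_Cv\Bigr)\varphi_C .
\]
By Poincar\'e's inequality on neighbouring cubes, $I$ is a bounded projection on $H^1(\Omega)$ and $(v-Iv)/\delta\in L^2$. Hence $v-Iv\in H^1_0(\Omega)$. The range $V$ of $I$ thus has all of $H^{1/2}(\partial\Omega)$ as traces, although its restriction to each cube has bounded dimension.

An operator $T$ on $L^2(\Omega;\C^d)$ has \emph{range $\ell$} if $1_CT1_{C'}=0$ whenever $D(C,C')>\ell$. It is \emph{symmetric} if it equals its transpose, and \emph{coercive} if $\RE\int T\tau\cdot\bar\tau\ge\epsilon\|\tau\|_2^2$ for some $\epsilon>0$. For symmetric coercive $T$, let $u_f\in V$ be the unique function with trace $f$ such that $\int T\nabla u_f\cdot\nabla v=0$ for all $v\in V\cap H^1_0$. Define the response of this network by
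\begin{equation}
\pair{\Lambda^Tf}{v}=\int_\Omega T\nabla u_f\cdot\nabla v\,dx,\qquad v\in V .
\end{equation}

\begin{theorem}\label{net}
If $T$ is bounded, symmetric, coercive and of finite range, then $\Lambda^T=\Lambda_{\gamma,0}$ exactly, for a quasistatic medium with finitely many phases. On each compact subset of $\Omega$, the solutions of the Dirichlet problem in this medium span a space of finite dimension.
\end{theorem}

We first localize $T$. Let $\beta$ be a real Lipschitz function supported in $[-1,1]$ with $\sum_k\beta(t-k)^2=1$. For $L\ge1$ and $\alpha=(k,z)\in\mathbb Z\times\mathbb Z^d$ put
\[
\theta_\alpha(x)=\beta\Bigl(\frac{\log\delta(x)}{L}-k\Bigr)\prod_{i=1}^d\beta\Bigl(\frac{x_i}{Le^{(k+1)L}}-z_i\Bigr),\qquad
\Phi_L(T)=\sum_\alpha\theta_\alpha T\theta_\alpha .
\]
Then $\sum\theta_\alpha^2=1$, at most $2^{d+1}$ terms are nonzero at any point, and $\delta|\nabla\theta_\alpha|\le c/L$. By \eqref{whit}, the cubes meeting the support of $\theta_\alpha$ form a set of graph diameter at most $c(L)$. So $\Phi_L(T)$ has finite range. The map $\Phi_L$ preserves symmetry and the coercivity constant.

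Let $\theta=\sum\pm\theta_\alpha$ with independent random signs. Taking expectations gives
\begin{equation}\label{random}
\Phi_L(T)-T=\mathbb E\,\theta(T\theta-\theta T).
\end{equation}
A fixed multiple of $\theta$ is $(c/L)$-slow. Hence $\Phi_L(T)\to T$ in norm whenever $T$ is quasi-local.

\begin{proof}[Proof of Theorem~\ref{net}]
If $S$ has range $\ell$ and $\theta$ is $\eta$-slow, then $\|[\theta,S]\|\le c(\ell)\eta\|S\|$, as one sees block by block. So by \eqref{random}, $\Phi_L$ is within $c(\ell)/L$ of the identity on the Banach space of symmetric operators of range $\ell$. Inverting it for large $L$, we can write
\begin{equation}\label{dec}
T=\sum_\alpha\theta_\alpha T'\theta_\alpha ,
\end{equation}
where $T'$ is symmetric and coercive, with constant $\epsilon$ say. We fix this $L$. From now on ``bounded'' means bounded independently of the cube and of $\alpha$.

Next we construct a current. For touching cubes choose real vector fields $k_{CC'}$, supported in a bounded chain of cubes joining them, such that $|k_{CC'}|\le ch_C^{1-d}$ and
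\[
\int\nabla v\cdot k_{CC'}=\int(\varrho_{C'}-\varrho_C)v\qquad\text{for all }v\in H^1(\Omega).
\]
They are obtained by transporting one density to the other along the chain. Define
\[
M\tau=\sum_{C'}\Bigl(\int\tau\cdot k_{CC'}\Bigr)\nabla\varphi_{C'}\quad\text{on }C .
\]
Then $M$ is bounded and of finite range, and $M\nabla v=\nabla Iv$. Put $J_f=M^{t}T\nabla u_f$, where $M^t$ is the transpose. For all $v\in H^1(\Omega)$,
\[
\int J_f\cdot\nabla v=\int T\nabla u_f\cdot\nabla Iv=\pair{\Lambda^Tf}{v}.
\]
So $F_f=(u_f,J_f)$ is a family with boundary data $(f,\Lambda^Tf)$. On a cube $C$, the quantity $h_C^{d/2}\sup|F_f|$ is at most a constant times the $L^2$ norm of $\nabla u_f$ over the cubes within a bounded distance of $C$. In particular the family has bounded rank on $C$.

It remains to make the family regular on every cube. Put $n_\alpha(f)=\|\theta_\alpha\nabla u_f\|_2$, a seminorm of bounded rank. By \eqref{dec},
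\[
\int_C\nabla u_f\cdot J_g=\sum_\alpha\int\theta_\alpha M(1_C\nabla u_f)\cdot T'\theta_\alpha\nabla u_g ,
\]
and the same holds with $\bar u_f$ in place of $u_f$. This splits the balance of $C$ into pieces $b_{C\alpha}$, each controlled by a constant times $(\|\nabla u_f\|^2_{L^2(C)}+n_\alpha(f)^2)^{1/2}$. The piece $b_{C\alpha}$ vanishes unless $C$ is within a bounded distance of the support of $\theta_\alpha$. Since $M\nabla u=\nabla u$ for $u\in V$, and $T'$ is symmetric and coercive,
\[
\sum_Cb_{C\alpha}=(0,P_\alpha),\qquad P_\alpha\ge\epsilon n_\alpha^2 .
\]

For each nonzero $\theta_\alpha$ choose a cube $C_\alpha$ meeting its support. Move every $b_{C\alpha}$ from $C$ to $C_\alpha$ by ports along a shortest path. Each cube receives a bounded number of ports, and the ranks stay bounded. Afterwards the balance of $C$ is the sum of the pairs $(0,P_\alpha)$ with $C_\alpha=C$. Since $\sum\theta_\alpha^2=1$, there is a fixed $\ell_1$ such that
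\begin{equation}\label{dom}
\|F_f\|_C^2\le c\sum_{\alpha:\,D(C,C_\alpha)\le\ell_1}n_\alpha(f)^2 .
\end{equation}

Now let $m$ bound the number of cubes in a graph ball of radius $\ell_1$. For each $\alpha$, send the pair $(0,\epsilon n_\alpha^2/m)$ from $C_\alpha$ to every other cube within distance $\ell_1$, along a shortest path. These ports are controlled by multiples of $n_\alpha$, and they stay within distance $\ell_1$ of $C_\alpha$. So \eqref{dom} persists with a larger constant. In addition we now have
\[
A_C=0,\qquad P_C(f)\ge\frac{\epsilon}{m}\sum_{\alpha:\,D(C,C_\alpha)\le\ell_1}n_\alpha(f)^2 .
\]
Thus the family is $(N,K)$-regular on every cube, with the same $N$ and $K$.

Apply Proposition~\ref{cube} in each cube. We have $\sum_CP_C(f)=\sum_\alpha P_\alpha(f)\le c\|\nabla u_f\|_2^2$. So the ports, and the changes made by the proposition, are summable in $H^1_0\times L^2$ and leave the boundary data unchanged. For every $f$ we have obtained a solution, in one and the same medium, with data $(f,\Lambda^Tf)$. These solutions have finite rank on each cube.
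\end{proof}

\section{Sufficiency of the three conditions}

We complete the proof of Theorem~\ref{main}. Let $\Lambda$ be reciprocal, passive and quasi-local, and suppose first that $\Lambda1=0$. Since $G\nabla u$ differs from $u$ by a constant,
\[
\pair{\Lambda u}{v}=\int_\Omega T_\Lambda\nabla u\cdot\nabla v\,dx\qquad\text{for all }u,v\in H^1(\Omega).
\]
For $\epsilon>0$ the operator $T=T_\Lambda+\epsilon$ is symmetric, coercive and quasi-local. The term $T_\Lambda$ contributes nothing when $v\in H^1_0$, so $u_f$ is the same as for the identity operator. Hence
\begin{equation}
\Lambda^T=\Lambda+\epsilon\Lambda^{\rm Id}.
\end{equation}
By \eqref{random}, $\Phi_L(T)\to T$ in norm, with a common coercivity constant. Therefore $\Lambda^{\Phi_L(T)}\to\Lambda^T$ in norm. By Theorem~\ref{net} each $\Lambda^{\Phi_L(T)}$ is the map of a quasistatic medium with finitely many phases. Letting $L\to\infty$ and then $\epsilon\to0$ proves the quasistatic statement.

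In the general case take a ball $B\Subset\Omega$, let $\Omega'=\Omega\setminus\overline B$, and let $m(u)$ be the mean of $u$ over $\partial B$. Define an operator on $\partial\Omega'$ by
\[
\pair{\Lambda'u}{v}=\pair{\Lambda(u-m(u))}{v-m(v)},
\]
where the traces on the right are taken on $\partial\Omega$. It is reciprocal and passive, and it annihilates constants.

To check that $\Lambda'$ is quasi-local, take a smooth cutoff $\chi$ equal to one near $\partial\Omega$ and zero near $\overline B$. Applying the definition of $T_\Lambda$ to the gradients of $\chi(u-m(u))$ and $\chi(v-m(v))$ shows that
\[
T_{\Lambda'}=\Pi'\chi T_\Lambda\chi\Pi'+\text{a compact operator},
\]
where $\Pi'$ is the projection onto gradients in $\Omega'$. Let $\theta$ be $\eta$-slow on $\Omega'$. Take a second cutoff $\tilde\chi$, equal to one on the support of $\chi$ and zero near $\overline B$, and let $\theta_0$ be a value of $\theta$ on the support of $\nabla\tilde\chi$. Then $\theta_0+\tilde\chi(\theta-\theta_0)$ is $c\eta$-slow on $\Omega$ and agrees with $\theta$ on the support of $\chi$. So $\chi T_\Lambda\chi$ is quasi-local on $\Omega'$, and hence so is $\Lambda'$.

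Approximate $\Lambda'$ by the map of a quasistatic medium in $\Omega'$. Write that map in blocks $\Lambda_{11},\Lambda_{12},\Lambda_{21},\Lambda_{22}$ according to the splitting $\partial\Omega\cup\partial B$. Then $\Lambda_{11}$ is close to $\Lambda$. Fill $B$ with $\gamma=q=R$, whose map is $R\Lambda_B$ with $\Lambda_B$ coercive. The whole body has the response
\[
\Lambda_{11}-\Lambda_{12}(\Lambda_{22}+R\Lambda_B)^{-1}\Lambda_{21},
\]
which tends to $\Lambda_{11}$ in norm as $R\to\infty$. This proves Theorem~\ref{main}. Adding a small positive constant to $q$ shows that the closure is the same if both moduli are required to be strictly dissipative.

The construction has a consequence for tomography.

\begin{corollary}
Let $B\Subset\Omega$ be a ball. In the quasistatic part of Theorem~\ref{main}, the approximating media can be chosen so that every solution of the Dirichlet problem is constant in $B$. Their responses are then exactly independent of the value of $\gamma$ in $B$.
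\end{corollary}

\begin{proof}
Take a medium from Theorem~\ref{net} and a slightly larger concentric ball $B'\Subset\Omega$. The solutions span a finite-dimensional space on $B'$, and by Meyers' estimate they lie in $W^{1,p}(B')$ for some $p>2$. Choose a basis modulo constants. Apply Theorem~\ref{finite} in $B'\setminus\overline B$, with the Cauchy data of this basis on $\partial B'$ and zero Cauchy data on $\partial B$. The new solutions agree with the old ones outside $B'$ and extend as constants into $B$.
\end{proof}

Thus a body whose response is arbitrarily close in norm to that of a homogeneous one can contain a perfectly shielded cavity. This holds even in the plane, where a real conductivity is uniquely determined by its response (Astala and P\"aiv\"arinta 2006).

\section*{Appendix: Approximation by circuits}
\renewcommand\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

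Here we prove \eqref{cost}. Regard $\nabla u$ and $J$ as $d\times N$ matrices. If $\RE z\ge0$, then taking $\gamma=z+s$ and optimizing over $s>0$ gives
\[
\inf_{\RE\gamma>0}\frac{|J-\gamma E|^2}{\RE\gamma}\le4|E|\,|J-zE| .
\]
The minimum over the first $j$ elements of $\Gamma_\infty$ decreases to this infimum. By dominated convergence it is therefore enough to find an equivalent family, and a measurable $z(x)$ with $\RE z\ge0$, for which
\begin{equation}\label{L1}
\int_Q|\nabla\hat u|\,|\hat J-z\nabla\hat u|\,dx
\end{equation}
is arbitrarily small. Take $Q=(-1,1)^d$. Let $f=(f_i)$ and $g=(g_i)$ be the traces and normal traces of the given family. Then $f$ is Lipschitz, and $g$ is bounded with mean zero.

First we replace the boundary by terminals. Given $\ell>0$, there are distinct points $p_0,\dots,p_n\in\partial Q$ and weights $I_k\in\C^N$ such that
\begin{equation}\label{quad}
\Bigl|\int_{\partial Q}g\phi\,dS-\sum_kI_k\phi(p_k)\Bigr|\le c\,\ell\operatorname{Lip}\phi
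\end{equation}
for all Lipschitz $\phi$, with the left side equal to zero when $\phi$ is $1$, $f_i$ or $\bar f_i$. To obtain them, take a Riemann sum of mesh $\ell$. Its errors on these finitely many functions are $O(\ell)$. Cancel them by weights of size $O(\ell)$ at a fixed finite set of points on which the span of the functions is determined.

Define $x^i,I^i\in\C^n$ by $x^i_k=f_i(p_k)-f_i(p_0)$ and $I^i_k=(I_k)_i$, for $1\le k\le n$. Then $x^i\cdot I^j=\int f_ig_j$ and $\bar x^i\cdot I^j=\int\bar f_ig_j$. We assert that there is a complex symmetric matrix $Y$, with positive definite real part, such that $Yx^i=I^i$ for all $i$.

To check this, consider the map $\Theta_0:x^i+I^i\mapsto x^i-I^i$ on the span $S$ of the vectors $x^i+I^i$. It is a well-defined strict contraction because $P_Q$ is positive definite. It satisfies $a\cdot\Theta_0a'=a'\cdot\Theta_0a$ on $S$ because $A_Q=0$. The theorem of Parrott (1978) states that a $2\times2$ block matrix with one column and one row prescribed can be completed with norm equal to the larger of their norms. It provides $\Theta$ on $\C^n$, of norm $\|\Theta_0\|$, such that both $\Theta$ and its transpose agree with $\Theta_0$ on $S$. Replace $\Theta$ by its symmetric part, and take $Y=(1-\Theta)(1+\Theta)^{-1}$.

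Next we realize $Y$ by a network, following Milton and Seppecher (2008). Write $Y=iY''+\sum_ma_ma_m^T$ with $Y''$ and the $a_m$ real. Introduce internal nodes with potentials $s_m$, all potentials being measured from terminal $0$. The quadratic form
\[
i\,x\cdot Y''x+\sum_m(s_m^2+2is_m\,a_m\cdot x)
\]
can be written as a sum of terms $y_{vw}(x_v-x_w)^2$ over pairs of nodes, including terminal $0$. Its real part is $\sum s_m^2$, so $\RE y_{vw}\ge0$. With $s_m=-ia_m\cdot x$, Kirchhoff's law holds at the internal nodes and the terminal currents are $Yx$.

Draw this network with polygonal edges in $Q/2$, placing terminal $k$ at $p_k/2$. Concentrate the admittance of each edge on a short straight piece, and treat the rest of the edge as a short circuit.

If $d\ge3$ the edges need not cross. If $d=2$, arrange that they cross only in pairs and only along short circuits, and replace each crossing as follows. Join four nodes to a central node by admittances $4i$, and join them cyclically to one another by admittances $-i$. The current entering at node $1$ is then $i(x_1-x_3)$, and similarly at the others. So this planar network acts as two independent crossing edges of admittance $i$. Putting each in series with an admittance $-i$ restores the two short circuits.

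Finally, for small $t>0$, join $p_k/2$ to $p_k'=(1-t/2)p_k$ by a radial short circuit. We now have an embedded graph carrying potentials and currents for each $i$. We add the constant $f(p_0)$ to the potentials, so that they equal $f(p_k)$ on the $k$th radial lead.

It remains to thicken the graph. Let $\varrho$ be a nonnegative mollifier of very small radius $\sigma\ll t$. Let $J^w$ be the convolution with $\varrho$ of the edge currents, regarded as tangential vector measures. By Kirchhoff's law,
\begin{equation}\label{wire}
\int_QJ^w\cdot\nabla\phi\,dx=\sum_kI_k(\varrho*\phi)(p_k').
\end{equation}
In the $2\sigma$-neighbourhood of the graph, extend the potential to a function $u^w$. It is locally constant, except along the pieces carrying admittances, where it is affine in the coordinate along the piece. On such a piece $J^w=z\nabla u^w$, where $z$ is a nonnegative multiple of the admittance. Put $z=0$ elsewhere.

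Let $u^b$ be a Lipschitz function equal to $f(x/|x|_\infty)$ outside $Q/2$. Set $\hat u=u^b+\zeta(u^w-u^b)$, where $\zeta$ is one within distance $\sigma$ of the graph, zero beyond $2\sigma$, and $|\nabla\zeta|\le1/\sigma$. Then $\hat u=f$ on $\partial Q$, and at almost every point either $\nabla\hat u=0$ or $J^w=z\nabla\hat u$. In the layer $Z_t=\{1-t<|x|_\infty<1\}$ the wires are radial, so $|u^w-u^b|\le c\sigma\operatorname{Lip}f$ near them. Hence
\begin{equation}\label{lip}
|\nabla\hat u|\le c\operatorname{Lip}f\quad\text{in }Z_t ,
\end{equation}
independently of the network and of $t$ and $\sigma$.

To match the boundary current we need $J^b\in L^2(Z_t)$ such that
\[
\int_{Z_t}J^b\cdot\nabla\phi\,dx=\int_{\partial Q}g\phi\,dS-\sum_kI_k(\varrho*\phi)(p_k')\qquad\text{for all }\phi\in H^1(Z_t).
\]
Such fields exist because $Z_t$ is connected and the right side vanishes on constants. By Hahn--Banach duality, for each $i$ the infimum of their $L^1$ norms is the supremum of the modulus of the right side over $|\nabla\phi|\le1$. By \eqref{quad} this is at most $c\ell+ct\sum_k|I_k|$.

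Extend $J^b$ by zero and put $\hat J=J^w+J^b$. By \eqref{wire}, $\hat J$ is divergence-free with normal trace $g$. By \eqref{lip}, the integral \eqref{L1} is at most $c\operatorname{Lip}f\,\|J^b\|_{L^1}$. This is made as small as we wish by choosing first $\ell$, then $t$, and then $\sigma$. The proof of \eqref{cost} is complete.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Astala, K., D. Faraco and L. Sz\'ekelyhidi (2008). Convex integration and the $L^p$ theory of elliptic equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 7, 1--50.

Astala, K. and L. P\"aiv\"arinta (2006). Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.} 163, 265--299.

Bogovskii, M. E. (1979). Solution of the first boundary value problem for the equation of continuity of an incompressible medium. \emph{Soviet Math. Dokl.} 20, 1094--1098.

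Calder\'on, A. P. (1980). On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 65--73.

Camar-Eddine, M. and P. Seppecher (2002). Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.} 12, 1153--1176.

Camar-Eddine, M. and P. Seppecher (2003). Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.} 170, 211--245.

Cherkaev, A. V. and L. V. Gibiansky (1994). Variational principles for complex conductivity, viscoelasticity, and similar problems in media with complex moduli. \emph{J. Math. Phys.} 35, 127--145.

Colin de Verdi\`ere, Y., I. Gitler and D. Vertigan (1996). R\'eseaux \'electriques planaires II. \emph{Comment. Math. Helv.} 71, 144--167.

Costabel, M. and A. McIntosh (2010). On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265, 297--320.

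Curtis, E. B., D. Ingerman and J. A. Morrow (1998). Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283, 115--150.

Dritschel, M. A. (2004). On factorization of trigonometric polynomials. \emph{Integral Equations Operator Theory} 49, 11--42.

Faraco, D., Y. Kurylev and A. Ruiz (2014). G-convergence, Dirichlet to Neumann maps and invisibility. \emph{J. Funct. Anal.} 267, 2478--2506.

Haller-Dintelmann, R., A. Jonsson, D. Knees and J. Rehberg (2016). Elliptic and parabolic regularity for second-order divergence operators with mixed boundary conditions. \emph{Math. Methods Appl. Sci.} 39, 5007--5026.

Hashin, Z. and S. Shtrikman (1962). A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.} 33, 3125--3131.

Ingerman, D. and J. A. Morrow (1998). On a characterization of the kernel of the Dirichlet-to-Neumann map for a planar region. \emph{SIAM J. Math. Anal.} 29, 106--115.

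Meyers, N. G. (1963). An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17, 189--206.

Milton, G. W. and P. Seppecher (2008). Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency. \emph{Proc. R. Soc. A} 464, 967--986.

Milton, G. W., P. Seppecher and G. Bouchitt\'e (2009). Minimization variational principles for acoustics, elastodynamics and electromagnetism in lossy inhomogeneous bodies at fixed frequency. \emph{Proc. R. Soc. A} 465, 367--396.

Milton, G. W. and J. R. Willis (2010). Minimum variational principles for time-harmonic waves in a dissipative medium and associated variational principles of Hashin--Shtrikman type. \emph{Proc. R. Soc. A} 466, 3013--3032.

OpenAI (2026). Nonuniqueness for bounded measurable scalar conductivities in three dimensions. Preprint, 23 September 2026, github.com/openai/math.

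Parrott, S. (1978). On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem. \emph{J. Funct. Anal.} 30, 311--328.

Sharafutdinov, V. A. (2011). The geometrical problem of electrical impedance tomography in the disk. \emph{Siberian Math. J.} 52, 178--190.

\v Spakula, J. and A. Tikuisis (2019). Relative commutant pictures of Roe algebras. \emph{Comm. Math. Phys.} 365, 1019--1048.

Uhlmann, G. (2009). Electrical impedance tomography and Calder\'on's problem. \emph{Inverse Problems} 25, 123011.

\endgroup
\end{document}
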